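# The Exact Price of Revenue Maximization in Bipartite Trading Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A platform introduces buyers to sellers in an existing trading network. The market clears at competitive prices, and the platform earns a share of the trades it created. How much welfare is lost when it maximizes revenue? D'Amico-Wong, Gonczarowski, Ma and Parkes proved that the worst-case loss factor is at least 2 and at most logarithmic in the market size, and conjectured that it equals 2. We show that it is exactly $\rho=3.14619\ldots$, the root above 1 of $\rho-\ln\rho=2$. More generally, we determine, up to closure, all possible combinations of initial welfare, optimal revenue, resulting welfare and first-best welfare.

We also settle the approximability of the platform's problem in general markets. If the existing network wastes at least a $\gamma$ fraction of first-best welfare, the best polynomial-time ratio is $(1\pm o(1))\gamma^{-1}\ln(1/\gamma)$ as $\gamma\to0$, unless P = NP. Without such an assumption, even exponential ratios are NP-hard.

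## 1. Introduction

### 1.1 The model

We use the model of D'Amico-Wong, Gonczarowski, Ma and Parkes [1]. A *market* has unit-demand buyers $B$, unit-supply sellers $S$, values $v(b,s)\ge0$, and *world edges* $E\subseteq B\times S$. We say that $b$ *knows* $s$ if $(b,s)\in E$. The platform adds a set $A$ of *platform edges*, disjoint from $E$.

A *competitive equilibrium* consists of a matching $M\subseteq E\cup A$ and prices $p_s\ge0$, with unsold sellers priced at zero. A buyer's utility $u_b$ is $v(b,s)-p_s$ if $(b,s)\in M$, and is zero if she is unmatched. The equilibrium conditions are
$$u_b\ge0\ \text{ for all } b,\qquad u_b\ge v(b,s)-p_s\ \text{ for all }(b,s)\in E\cup A .$$

An *outcome* is a set $A$ together with an equilibrium. Its *revenue* is $\sum_{(b,s)\in M\cap A}p_s$, and its *welfare* is the total value of $M$. An outcome is *optimal* if it maximizes revenue. Thus, as in [1], the platform selects the equilibrium. We write:

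- $W(A)$ for the maximum value of a matching in $E\cup A$;
- $\mathrm{Rev}(A)$ for the largest revenue of an outcome with platform edges $A$;
- $W_0=W(\varnothing)$ for the welfare without the platform;
- $W^*$ for the first-best welfare, when all pairs can trade;
- $R=\max_A\mathrm{Rev}(A)$ for the optimal revenue;
- $W$ for the welfare of an optimal outcome.

The *price of revenue maximization* (PRM) is the supremum of $W^*/W$ over markets with $W^*>0$ and their optimal outcomes.

### 1.2 Previous results

Let $H_k$ be the $k$th harmonic number and let $d=\min(|B|,|S|)$. The following are proved in [1].

- $2\le\mathrm{PRM}\le H_d+1$.
- Revenue $(W^*-W_0)/H_d$ is attainable in polynomial time. This gives an $O(\log d)$-approximation when $W^*-W_0=\Omega(W^*)$.
- Maximizing revenue is APX-hard. It is polynomial in two classes of homogeneous-goods markets, where each buyer values all goods equally. In these classes, buyers know at most one and at most two sellers respectively.

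To my knowledge these are the best previous bounds. Ma's 2026 dissertation [2] also states a logarithmic welfare guarantee.

The authors of [1] pose four problems. The first is to determine the PRM, which they conjecture is 2. The second asks whether homogeneous-goods markets are tractable. The other two ask what happens when sellers can leave the platform, and when the platform has incomplete information.

### 1.3 New results

**Theorem 1.** *Let $\rho=3.14619\ldots$ be the root above 1 of $\rho-\ln\rho=2$. Then $\mathrm{PRM}=\rho$. Moreover, for each $\eta>0$ there is a market in which every optimal outcome has $W<(1/\rho+\eta)W^*$.*

So the loss is bounded independently of the market size, but the conjectured value is wrong.

Theorem 1 is the extreme case of a full description of what is possible. Define
$$g(r)=1-r+r\ln r,\qquad g(0)=1 .$$
This is a decreasing bijection of $[0,1]$, and its fixed point is $1/\rho=0.3178\ldots$

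**Theorem 2.** *The closure of the set of triples $(W_0,R,W)/W^*$, over all markets and their optimal outcomes, is*
$$\mathcal K=\{(w_0,r,w)\in[0,1]^3:\ w_0\ge g(r),\ \ w\ge\max(w_0,r)\}.$$

Hence a market with initial efficiency $w_0$ has final efficiency at least $\max(w_0,g^{-1}(w_0))$, and this whole curve is tight. If a market is less than $1/\rho$ efficient, a revenue-maximizing platform must raise it above that level. In a more efficient market, the platform may add essentially no welfare.

**Theorem 3.** *Let $N=|B|+|S|$.*

*(a) A polynomial-time algorithm finds an outcome with revenue at least $g^{-1}(W_0/W^*)\,W^*$ and welfare at least $W^*/\rho$. On markets with $W^*-W_0\ge\gamma W^*$, it approximates $R$ within the constant factor*
$$1/g^{-1}(1-\gamma)=(1+o(1))\,\gamma^{-1}\ln(1/\gamma)\qquad(\gamma\to0).$$

*(b) On those markets, it is NP-hard to approximate $R$ within $(1-o(1))\,\gamma^{-1}\ln(1/\gamma)$.*

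*(c) On general markets, it is NP-hard to approximate $R$ within $2^{N^c}$, for every constant $c$. With values in $\{0,1\}$, it is NP-hard within $N^{1-\varepsilon}$, for every $\varepsilon>0$.*

*(d) Computing $R$ is NP-hard in homogeneous-goods markets, even if all values equal 1 and each buyer knows at most three sellers.*

Section 7 treats natural versions of the remaining two problems. The PRM is at most 4 when sellers may leave. It is still $\rho$ when the network is uncertain, but it becomes logarithmic when values are uncertain.

The upper bound in Theorem 1 comes from a value-weighted version of the edge-deletion argument of [1, Section 5.1]. The main construction is the matching lower bound. It combines an equal-revenue profile with assortative matching in the sense of Becker [3].

## 2. Preliminaries

We use the following standard facts about assignment markets [4, 5]. Equilibria exist, and every equilibrium matching has value $W(A)$. Every equilibrium price vector supports every maximum-value matching. There is a coordinatewise largest equilibrium price vector, given by
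$$\bar p_s=W(A)-W_{-s}(A),\tag{1}$$
where $W_{-s}(A)$ is the maximum matching value after deleting $s$.

Therefore $\mathrm{Rev}(A)$ is attained at the prices $\bar p$. It can be computed in polynomial time, by finding a maximum-value matching with ties broken by revenue. Every outcome also satisfies
$$\text{welfare}\ \ge\ \max(W_0,\ \text{revenue}).\tag{2}$$

In our constructions, unspecified values are zero. Pairs of value zero affect neither revenue nor welfare, so we omit them from all graphs and matchings. In a disjoint union of markets, $W_0$, $W^*$ and $R$ add, and optimal outcomes of the parts combine to an optimal outcome.

## 3. The upper bound

For $e=(b,s)\in A$, put $v_e=v(b,s)$ and $\delta_e(A)=W(A)-W(A\setminus\{e\})$.

**Lemma 4.** *We have $0\le\delta_e(A)\le\min(v_e,\bar p_s)$ and $\sum_{e\in A}\delta_e(A)\le\mathrm{Rev}(A)$.*

*Proof.* Deleting $e$ from a matching loses at most $v_e$. Deleting $s$ from the market loses at least as much as deleting $e$, so $\delta_e(A)\le\bar p_s$ by (1). If $\delta_e(A)>0$, then $e$ lies in every maximum-value matching and contributes $\bar p_s$ to the revenue. ∎

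**The algorithm.** Take a first-best matching, and let $A_k$ be the set of its $k$ positive-value edges outside $E$. For $i=k,\dots,1$, let
$$\alpha_i=\min_{e\in A_i}\frac{\delta_e(A_i)}{v_e},\qquad z_i=\sum_{e\in A_i}v_e ,$$
and obtain $A_{i-1}$ by deleting an edge that attains the minimum. Put $\alpha_0=z_0=0$. Output the set $A_i$ that maximizes $\alpha_iz_i$, and call this maximum $\widehat R$.

Lemma 4 gives $\alpha_i\le1$ and
$$\alpha_iz_i\le\sum_{e\in A_i}\delta_e(A_i)\le\mathrm{Rev}(A_i).\tag{3}$$
So the output has revenue at least $\widehat R$, and $\widehat R\le R\le W^*$. Since $W(A_k)=W^*$, telescoping gives
$$W^*-W_0=\sum_{i=1}^k\alpha_i(z_i-z_{i-1}).\tag{4}$$
For $z\in(z_{i-1},z_i]$ we have $\alpha_i\le\min(1,\widehat R/z)$. Also $z_k\le W^*$. Therefore
$$W^*-W_0\le\int_0^{W^*}\min\Big(1,\frac{\widehat R}{z}\Big)\,dz=\widehat R\Big(1+\ln\frac{W^*}{\widehat R}\Big),$$
where the right side is read as 0 if $\widehat R=0$. Dividing by $W^*$ and using that $g$ decreases, we obtain
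$$W_0/W^*\ \ge\ g(\widehat R/W^*)\ \ge\ g(R/W^*).\tag{5}$$

Put $\hat r=\widehat R/W^*$. By (2) and (5), every outcome with revenue at least $\widehat R$ has welfare at least
$$\max(g(\hat r),\hat r)\,W^*\ \ge\ W^*/\rho .$$
This covers all optimal outcomes and the algorithm's output. In particular, $\mathrm{PRM}\le\rho$.

Inequalities (2) and (5) also show that all triples in Theorem 2 lie in $\mathcal K$. Finally, $r_\gamma=g^{-1}(1-\gamma)$ solves $r(1+\ln(1/r))=\gamma$, so $r_\gamma\sim\gamma/\ln(1/\gamma)$ as $\gamma\to0$. Together with (5), this proves Theorem 3(a).

## 4. The lower bound

Our markets have two kinds of sellers. *Incumbents* are valued by all buyers. Each buyer also has her own *entrant*, a seller whom nobody knows and only she values.

### 4.1 Three buyers already refute the conjecture

Take buyers $b_1,b_2,b_3$, each valuing her entrant at 11. Incumbents $s_1,s_2,s_3$ are worth $q_1=7$, $q_2=5$ and $q_3=3$ to everyone. Buyer $b_i$ knows the two incumbents other than $s_i$. Then $W^*=33$. Introducing each $b_i$ to $s_i$ earns 15, at prices $7,5,3$.

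Suppose $s_j$ is unsold in some outcome. The buyers other than $b_j$ then have utility at least $q_j$. Buyer $b_j$ has utility at least $\min(q_j,q_k)$ for every $k\ne j$ such that she does not buy $s_k$. This is because $s_k$ is either unsold or sold to a buyer with utility at least $q_j$. Now consider the number of entrants who sell.

- If one entrant sells, all utilities are at least 3. Revenue is at most $11+7+5-9=14$.
- If two entrants sell, then $s_1$ or $s_2$ is unsold. Every buyer who trades on a platform edge has utility at least 5, so revenue is at most $6+6+2=14$.
- If three entrants sell, the utilities are at least $5,7,7$. Revenue is at most 14.

So no entrant sells in an optimal outcome, and $W^*/W=33/15>2$.

### 4.2 The ladder market

To reach $\rho$, we give the platform two sources of revenue. It can create welfare by sending buyers to entrants, but the abandoned incumbents then depress prices. It can also arrange trades with incumbents along a few missing edges, which creates almost no welfare.

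The difficulty is to stop the platform from using both sources at once. We arrange buyers and incumbents in a ladder. When a buyer leaves, later buyers move up a rung onto world edges, and the platform loses their trades.

**Proposition 5.** *Let $r\in(0,1)$, $\sigma\in[0,r]$ and $\theta\in(0,1]$ satisfy*
$$\beta:=\sigma+\theta g(r)>r .$$
*For every $\eta>0$ there is a market in which every optimal outcome satisfies*
$$|W_0/W^*-g(r)|<\eta,\qquad|R/W^*-\beta|<\eta,\qquad W/W^*<g(r)+\sigma+\eta .$$

The lower bound in Theorem 1 follows by taking $\sigma=0$, $\theta=1$, and $r$ slightly below $1/\rho$. The other parameter values are needed only for Theorem 2.

**Construction.** Write $g=g(r)$ and $\tau=1-\sigma\ge1-r$. Fix $\varepsilon\in(0,r]$ and define
$$\psi(t)=\varepsilon e^{-t}+\begin{cases}1-\dfrac r{1-t},&0\le t<1-r,\\[4pt]0,&t\ge1-r.\end{cases}$$
This function is strictly decreasing, takes values in $(0,1]$, and satisfies
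$$(1-t)(1-\psi(t))\le r\quad\text{for all }t\ge0,\tag{6}$$
$$\psi(t)\le\varepsilon\ \text{ for }t\ge\tau,\qquad g\le\int_0^\tau\psi\le\int_0^\infty\psi=g+\varepsilon.\tag{7}$$

There are buyers $1,\dots,n$ and incumbents $1,\dots,n+2$. Buyer $i$ values her entrant at $1/i=\int_i^\infty z^{-2}dz$. She values incumbent $j$ at
$$v(i,j)=\int_i^\infty\psi(j/z)\,\frac{dz}{z^2}=\frac1j\int_0^{j/i}\psi(t)\,dt .$$
These values have three properties.

- **(V1)** $0<v(i,j)\le1/i$, and $v(i,j)$ strictly decreases in $j$.
- **(V2)** If $i<i'$ and $j<j'$, then $v(i,j)+v(i',j')>v(i,j')+v(i',j)$. The difference is $\int_i^{i'}(\psi(j/z)-\psi(j'/z))z^{-2}dz$.
- **(V3)** By (7), $v(i,j)\le(g+\varepsilon)/j$ always, and $v(i,j)\ge g/j$ when $j\ge\tau i$.

Define two strictly increasing sequences:
$$h(j)=\lfloor j/\tau\rfloor\ \text{ for }1\le j\le J:=\lfloor\tau n\rfloor,\qquad j_k=\lfloor k/\theta\rfloor\ \text{ for }1\le k\le K:=\lfloor\theta\tau n\rfloor .$$
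Note that $h(j)\le n$ and $j_k\le J$. The buyer–incumbent pairs $(h(j_k),j_k)$ are called *hidden*, and they form a matching. Every other buyer–incumbent pair is a world edge. When $\sigma=0$ and $\theta=1$, the hidden pairs are simply the pairs $(i,i)$.

Put $L=\ln n$. Terms written $O(1)$ may depend on $r,\sigma,\theta$, but not on $n$ or on the outcome. We will use the estimate
$$\frac ak\le\frac1{\lfloor k/a\rfloor}\le\frac ak+\frac1{k^2}\qquad(0<a\le1,\ k=1,2,\dots).\tag{8}$$

**Step 1: first-best and initial welfare.** By (V1), $W^*=H_n=L+O(1)$. By (V3), any matching of buyers to incumbents has value at most $(g+\varepsilon)H_{n+2}$. The pairs $(h(j),j+1)$ for $j\le J$ form a matching of world edges, and by (V3) their values are at least $g/(j+1)$. Hence
$$gL-O(1)\le W_0\le(g+\varepsilon)L+O(1).\tag{9}$$

**Step 2: an outcome with revenue about $\beta L$.** Match buyer $h(j)$ to incumbent $j$ for each $j\le J$, and match all other buyers to their entrants. Let the platform add exactly the non-world edges of this matching.

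To support the matching, let $y_0(z)=|\{j\le J:h(j)\le z\}|$ and $c(z)=\psi\big((y_0(z)+1)/z\big)$. Define
$$u_i=\int_i^\infty c(z)\frac{dz}{z^2},\qquad p_j=\int_1^\infty\max\big(0,\ \psi(j/z)-c(z)\big)\frac{dz}{z^2}.$$
We have $\psi(j/z)>c(z)$ exactly when $j\le y_0(z)$, that is, when $j\le J$ and $z\ge h(j)$. Therefore $v(i,j)-u_i\le p_j$ for all $i,j$, with equality when $i=h(j)$. Also $p_j=0$ for $j>J$. Price the entrant of buyer $i$ at $1/i-u_i\ge0$ if it is sold, and at zero otherwise. This is a competitive equilibrium with utilities $u_i$.

For $z\le n$ we have $y_0(z)\ge\lfloor\tau z\rfloor$, so $c(z)\le\varepsilon$ by (7). Thus
$$\sum_iu_i\le\int_1^\infty\min(z,n)\,c(z)\frac{dz}{z^2}\le\varepsilon L+1 .$$
Revenue is at least the total value of the platform trades minus $\sum_iu_i$. By (V3) and (8),
$$R\ \ge\ \Big(H_n-\sum_{j\le J}\frac1{h(j)}\Big)+\sum_{k\le K}\frac g{j_k}-\varepsilon L-1\ \ge\ (\beta-\varepsilon)L-O(1).\tag{10}$$

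**Step 3: the structure of an arbitrary outcome.** Now fix any outcome, with prices $p$ and utilities $u$. For real $z\ge1$, let $y(z)$ count the buyers $i\le z$ who buy from incumbents, and let $x(z)$ count those who buy from entrants. Then $x(z)+y(z)\le\min(z,n)$.

**Lemma 6.** *If buyer $i$ buys from incumbent $j$, then $j\le y(i)+2$. If the pair $(i,j)$ is hidden, then $j\le y(i)$.*

*Proof.* At most $y(i)-1$ incumbents $j'<j$ sell to buyers before $i$. Consider any other $j'<j$.

If $j'$ is unsold, then $(i,j')$ is hidden. Otherwise moving $i$ to $j'$ would increase welfare, by (V1). If $j'$ sells to a buyer $i'>i$, then $(i,j')$ or $(i',j)$ is hidden. Otherwise exchanging partners would increase welfare, by (V2).

The hidden pairs form a matching. So at most two such $j'$ exist, and none exists if $(i,j)$ is itself hidden. ∎

**Lemma 7.** *Put $t(z)=(y(z)+4)/z$. Every buyer $i$ has*
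$$u_i\ge\int_i^\infty\psi(t(z))\,\frac{dz}{z^2}.$$

*Proof.* We use downward induction on $i$. Buyer $i$ knows at least one of any two incumbents.

Suppose at most one buyer after $i$ buys from an incumbent. Then at most $\min(n,y(i)+1)$ incumbents are sold. So there are two unsold incumbents with indices at most $y(i)+3$. Buyer $i$ knows one of them, say $j$, and hence $u_i\ge v(i,j)$. Since $j/z\le t(z)$ for all $z\ge i$, the claim follows.

Otherwise, consider the first two buyers after $i$ who buy from incumbents. One of them, say $i'$, buys from an incumbent $j$ whom $i$ knows. Lemma 6 gives $j\le y(i')+2\le y(i)+4$. Therefore
$$u_i\ge v(i,j)-p_j=u_{i'}+\int_i^{i'}\psi(j/z)\frac{dz}{z^2}\ge u_{i'}+\int_i^{i'}\psi(t(z))\frac{dz}{z^2}.$$
Apply the induction hypothesis to $i'$. ∎

**Step 4: revenue and welfare of an arbitrary outcome.** A buyer $i$ who buys from her entrant pays $1/i-u_i$. By Lemma 7, the total revenue from entrants is at most
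$$\int_1^\infty x(z)\big(1-\psi(t(z))\big)\frac{dz}{z^2}.\tag{11}$$
The range $z>n$ contributes at most 1. Since $x(z)\le z-y(z)=z(1-t(z))+4$, inequality (6) gives
$$x(z)\big(1-\psi(t(z))\big)\le rz+4.\tag{12}$$

Let $T$ be the set of $k\le K$ for which the hidden pair $(h(j_k),j_k)$ trades. Put
$$I_k=\Big[\frac k{\theta\tau},\frac{k+1}{\theta\tau}\Big),\qquad Z=[1,n]\cap\bigcup_{k\in T}I_k,\qquad\lambda=\int_Z\frac{dz}z\le L .$$
If $k\in T$ and $z\in I_k$, then $z\ge h(j_k)$. The second part of Lemma 6 gives $y(z)\ge j_k\ge\tau z-1-1/\theta$. Hence
$$x(z)\le\sigma z+1+1/\theta\qquad(z\in Z).\tag{13}$$
In (11), use (13) on $Z$ and (12) on the rest of $[1,n]$. The revenue from entrants is then at most $\sigma\lambda+r(L-\lambda)+O(1)$.

The intervals $I_k$ are disjoint, and $I_k\subseteq[1,n]$ for $k<K$. Also $\int_{I_k}dz/z=\ln(1+1/k)\ge1/k-1/k^2$. So $\sum_{k\in T}1/k\le\lambda+O(1)$. By (V3) and (8), the revenue from hidden pairs is at most
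$$\sum_{k\in T}\frac{g+\varepsilon}{j_k}\le\theta(g+\varepsilon)\lambda+O(1).$$
Adding the two sources gives
$$\text{revenue}\le(\beta+\varepsilon)L-(\beta-r)(L-\lambda)+O(1).\tag{14}$$

Trades with incumbents have total value at most $(g+\varepsilon)H_{n+2}$. Trades with entrants have total value $\int_1^\infty x(z)z^{-2}dz$. By (13) and $x(z)\le\min(z,n)$, this integral is at most $\sigma\lambda+(L-\lambda)+O(1)$. Thus
$$\text{welfare}\le(g+\sigma+\varepsilon)L+(L-\lambda)+O(1).\tag{15}$$

**Step 5: optimal outcomes.** For an optimal outcome, (10) and (14) give
$$|R-\beta L|\le\varepsilon L+O(1),\qquad L-\lambda\le\frac{2\varepsilon}{\beta-r}L+O(1).$$
By (15),
$$W\le\Big(g+\sigma+\varepsilon+\frac{2\varepsilon}{\beta-r}\Big)L+O(1).$$
Recall (9) and $W^*=L+O(1)$. Choosing $\varepsilon$ small and then $n$ large proves Proposition 5. This completes the proof of Theorem 1. ∎

## 5. The feasible region: proof of Theorem 2

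Let $\mathcal T$ be the closure of the set of attainable triples. Section 3 shows that $\mathcal T\subseteq\mathcal K$. Rescaling values and taking disjoint unions shows that $\mathcal T$ is convex. We find enough points of $\mathcal T$ to generate $\mathcal K$. Fix $r\in(0,1)$.

**The point $(g(r),r,\max(g(r),r))$.** If $g(r)>r$, apply Proposition 5 with $\sigma=0$ and $\theta\downarrow r/g(r)$. If $g(r)\le r$, apply it with $\theta=1$ and $\sigma\downarrow r-g(r)$. In both cases $\beta\downarrow r$ and $g(r)+\sigma\to\max(g(r),r)$. Inequality (2) supplies the matching lower bound on welfare.

**The point $(g(r),r,1)$.** We use an equal-revenue example, similar in spirit to the one in [1, Section 5.1]. The *flat market* has $n$ buyers, each valuing her entrant at 1. It has $n$ incumbents, known to everyone. Incumbent $k$ is worth $a_k=\max(0,1-rn/k)$ to every buyer. Then
$$W^*=n,\qquad \frac{W_0}n=\frac1n\sum_ka_k\ \longrightarrow\ \int_r^1\Big(1-\frac rt\Big)dt=g(r).$$
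If $k\ge1$ entrants sell, some incumbent with index at least $k$ is unsold. All utilities are then at least $a_k$, so revenue is at most $k(1-a_k)\le rn$. Introducing every buyer to her entrant, with all entrants priced at $r$, is an equilibrium with revenue $rn$. This outcome is optimal and has welfare $n$.

**The point $(1,1,1)$.** Take one seller and two buyers of value 1, of whom exactly one knows the seller.

By convexity and closure, $\mathcal T$ contains every point of $\mathcal K$ with $w_0=g(r)$. Now write any point of $\mathcal K$ other than $(1,1,1)$ as $(1-a,1-b,1-c)$. Then $0\le c\le\min(a,b)$ and $\max(a,b)>0$. The points
$$(1-ta,\ 1-tb,\ 1-tc),\qquad1\le t\le1/\max(a,b),$$
lie in the unit cube and satisfy $w\ge\max(w_0,r)$. At $t=1$ we have $w_0\ge g(r)$. At the other endpoint $w_0=0$ or $r=0$, so $w_0\le g(r)$. Hence one of these points has $w_0=g(r)$ and belongs to $\mathcal T$. The original point lies on the segment from it to $(1,1,1)$, so it also belongs to $\mathcal T$. ∎

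## 6. Hardness: proof of Theorem 3(b)–(d)

### 6.1 A satisfiability gadget

Let $\varphi$ be a 3-CNF formula. Create a seller $s_\ell$ for each literal $\ell$, a seller $s_C$ for each clause $C$, and a seller $s_{C,\ell}$ for each $\ell\in C$. Let $m$ be the number of these sellers. The buyers are as follows.

| Buyer | Values at 1 and knows | Values at 1 but does not know |
|---|---|---|
| $b_x$, for each variable $x$ | none | $s_x,\ s_{\neg x}$ |
| $b_C$, for each clause $C$ | none | $s_{C,\ell}$ for all $\ell\in C$ |
| $b_{C,\ell}$, for each $\ell\in C$ | $s_{C,\ell},\ s_\ell$ | $s_C$ |
| the *tester* | all $s_C$ | none |

Further agents will be attached to this gadget only through the tester.

**Lemma 8.** *If in some outcome the tester has utility zero and buys from no gadget seller, then $\varphi$ is satisfiable. Conversely, if $\varphi$ is satisfiable, the gadget has such an outcome.*

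*Proof.* We repeatedly use one observation. If a buyer with utility zero knows a gadget seller, that seller's price is at least 1. So it sells at price exactly 1, to a buyer with utility zero.

Under the hypothesis, each $s_C$ therefore sells at price 1 to some buyer $b_{C,\ell(C)}$. Then $s_{C,\ell(C)}$ also sells at price 1, necessarily to $b_C$.

Now let $\ell\in C$ with $\ell\ne\ell(C)$. Since $b_C$ is already matched, the seller $s_{C,\ell}$ is either unsold or sold to $b_{C,\ell}$. In neither case does $b_{C,\ell}$ buy from $s_\ell$ at price 1. The buyers $b_{C,\ell(C)}$ are matched to clause sellers. So only the buyers $b_x$ can buy from literal sellers at price 1.

By the observation, every $s_{\ell(C)}$ sells at price 1. Each $b_x$ buys at most one item, so no two of the literals $\ell(C)$ are complementary. Setting them true satisfies $\varphi$.

Conversely, take a satisfying assignment and a true literal $\ell(C)$ in each clause. Introduce and match, at price 1, each $b_x$ to the seller of its true literal, each $b_C$ to $s_{C,\ell(C)}$, and each $b_{C,\ell(C)}$ to $s_C$. Price all other sellers at zero, and match each remaining $b_{C,\ell}$ to $s_{C,\ell}$. Every buyer either has utility 1, or has utility zero and is adjacent only to sellers of price 1. So this is an equilibrium. ∎

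### 6.2 General markets: part (c)

Add a *prize* seller and a *rival* buyer. The rival and the tester both value the prize at $P$, but only the rival knows it.

If $\varphi$ is satisfiable, extend the outcome of Lemma 8 by selling the prize to the tester at price $P$. Conversely, if the tester buys the prize in any outcome, the unmatched rival forces its price to be $P$. The tester then has utility zero, so $\varphi$ is satisfiable. Thus
$$\varphi\text{ satisfiable}\Rightarrow R\ge P,\qquad\varphi\text{ unsatisfiable}\Rightarrow R\le m.\tag{16}$$
The number of agents $N$ does not depend on $P$. So we may take $P>m2^{N^c}$ using polynomially many bits.

For values in $\{0,1\}$, replace the prize and the rival by a path. It has sellers $t_1,\dots,t_P$ and buyers $c_1,\dots,c_P$, where $c_P$ is the tester. Buyer $c_i$ values $t_i$ at 1 and does not know it. For $i<P$, she also values $t_{i+1}$ at 1 and knows it.

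If $\varphi$ is satisfiable, all pairs $(c_i,t_i)$ can trade at price 1. Conversely, the prices (1) are integers. If some $(c_i,t_i)$ with $i<P$ trades at a positive price, then $c_i$ has utility zero. So $t_{i+1}$ sells at price 1, necessarily to $c_{i+1}$. Thus any revenue from the path forces the tester to buy $t_P$ at price 1, and then $\varphi$ is satisfiable.

Hence (16) holds again, now with $N=2P+O(m)$. Taking $P=m^{\lceil2/\varepsilon\rceil}$ gives $P/m>N^{1-\varepsilon}$ for large $m$. ∎

### 6.3 Inefficient markets: part (b)

Recall that $r_\gamma=g^{-1}(1-\gamma)$. Fix rationals $\mu\in(\gamma,1)$ and $r\in(r_{\gamma/\mu},1)$. For a large fixed $n$, the flat market of Section 5 has $1-W_0/W^*\ge\gamma/\mu$. Scale it to have first-best welfare $\mu$, so that its optimal revenue is $\mu r$.

Add a disjoint copy of the prize market, scaled by $(1-\mu)/(P+m)$. The union has $W^*\le1$ and $W^*-W_0\ge\gamma$, so it belongs to the required class. By (16), its optimal revenue is at least $(1-\mu)P/(P+m)$ if $\varphi$ is satisfiable. Otherwise it is at most $\mu r+m/P$.

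Take $P/m$ large and $r$ close to $r_{\gamma/\mu}$. This shows that every approximation factor below
$$\frac{1-\mu}{\mu\,r_{\gamma/\mu}}$$
is NP-hard. For fixed $\mu$, this expression is $(1-\mu+o(1))\gamma^{-1}\ln(1/\gamma)$ as $\gamma\to0$. Since $\mu$ can be arbitrarily small, part (b) follows. ∎

### 6.4 Homogeneous goods: part (d)

We reduce from $k$-Clique with $k\ge3$. Given a graph, create a seller for each vertex and each edge. For each edge $e=\{x,y\}$, create a buyer $b_e$ who knows $s_e$, $s_x$ and $s_y$. Add $k$ buyers who know nobody. Every buyer values every seller at 1. We claim that $R\ge k+\binom k2$ if and only if the graph has a $k$-clique.

Suppose there is a $k$-clique, with edge set $F$. Match the $k$ extra buyers to its vertex sellers. For $e\in F$, match $b_e$ to $s_{\pi(e)}$, where $\pi$ is a permutation of $F$ without fixed points. These $k+\binom k2$ trades all use platform edges. Price them at 1 and all other sellers at zero. Let $b_e$ buy from $s_e$ for $e\notin F$. This is an equilibrium.

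Conversely, take an optimal outcome with the prices (1), which lie in $\{0,1\}$. Let $X$ be the set of buyers who pay 1. Let $F=\{e:b_e\in X\}$, and let $V(F)$ be the set of endpoints of $F$. Every seller known to a buyer in $X$ has price 1, and so sells to a buyer in $X$. Therefore
$$|F|+|V(F)|\le|X|\le|F|+k,$$
which gives $|V(F)|\le k$. If $R\ge k+\binom k2$, then $|F|\ge\binom k2$, because $R\le|X|$. So $F$ is the edge set of a $k$-clique. ∎

## 7. Two extensions

### 7.1 Sellers who can leave

Let the platform choose both an outcome, with prices (1), and a commission rate $\alpha\in[0,1]$. A seller who trades on a platform edge keeps $(1-\alpha)\bar p_s$. The platform's *income* is $\alpha$ times its revenue.

Call this choice *stable* if no seller gains by deleting all her platform edges and receiving her price (1) in the resulting network. This exit condition is taken from Eden, Ma and Parkes [6]. In their model the platform sets only the commission, and any seller may join and reach all buyers. They show that a factor $\Omega(\min(|B|,|S|))$ of welfare can then be lost. A platform that also controls the links loses only a constant factor.

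**Proposition 9.** *Every stable choice of maximum income has welfare at least $W^*/4$.*

*Proof.* Let $I$ be the maximum stable income. Consider a step of the algorithm in Section 3 with $\alpha_i>0$. Offer the edges $A_i$ at commission $\alpha_i$.

The set $A_i$ is a matching, and each $e=(b,s)\in A_i$ trades because $\delta_e(A_i)>0$. By (1), seller $s$ would receive $\bar p_s-\delta_e(A_i)$ after leaving. Her commission is $\alpha_i\bar p_s\le\alpha_iv_e\le\delta_e(A_i)$, so the choice is stable. By (3), its income is at least $\alpha_i^2z_i$.

Hence $\alpha_i\le\min(1,\sqrt{I/z_i})$ for all $i\ge1$, and (4) gives
$$W^*-W_0\le\int_0^{W^*}\min\big(1,\sqrt{I/z}\big)\,dz=2\sqrt{IW^*}-I .$$
This rearranges to $\sqrt{W^*}\le\sqrt{W_0}+\sqrt I$. The welfare of the platform's choice is at least $\max(W_0,I)$, so it is at least $W^*/4$. ∎

### 7.2 Incomplete information

Now let $(E,v)$ be drawn from a known distribution with finite expected values. The platform commits to a set of pairs $A$ before the draw, and $A\setminus E$ becomes its set of platform edges. The market clears after the draw. Revenue and all welfare quantities are measured in expectation.

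**Proposition 10.** *If the values are deterministic and only $E$ is random, the PRM equals $\rho$. If values may also be random, the PRM over markets with $m$ sellers lies between $H_m$ and $H_m+1$.*

*Proof.* With deterministic values, start the algorithm from all positive-value edges of a first-best matching, and use expected marginals $\delta_e$. In a realization with $e\in E$, the marginal of $e$ is zero. The bounds $0\le\delta_e\le v_e$ and $\sum_e\delta_e\le\mathrm{Rev}$ hold in expectation, as does (2). So the argument of Section 3 applies unchanged. Theorem 1 gives the lower bound.

With random values, we use the unweighted deletion argument of [1], applied to sellers. For $T\subseteq S$, let $f(T)$ be the expected welfare when $A=B\times T$. In each realization, removing the platform edges of $s\in T$ loses at most $\bar p_s$. It loses nothing unless $s$ trades on a platform edge. Therefore
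$$\sum_{s\in T}\big(f(T)-f(T\setminus\{s\})\big)\le R .$$
So some seller can be removed from $T$ at a loss of at most $R/|T|$. Iterating from $T=S$ gives $W^*\le W_0+H_mR\le(H_m+1)W$.

For the lower bound, take one buyer and no world edges. Her values are $\eta+X_1,\dots,\eta+X_m$, where the $X_s$ are independent exponential variables of mean 1. Introducing one seller earns $1+\eta$. Introducing two or more earns the gap between the two highest values, which has mean 1. So $W=1+\eta$, while $W^*=H_m+\eta$. Let $\eta\to0$. ∎

We do not know whether the constant 4 in Proposition 9 is tight. The best approximation ratio for homogeneous-goods markets also remains open.
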